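# A short proof that the Hasse principle for isotropy fails over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a function field of transcendence degree $r\ge 2$ over an algebraically closed field $k$ of characteristic $\neq 2$, with $k\ne\overline{\mathbb F}_p$. Cassady proved that the Hasse principle for isotropy of quadratic forms over $K$ fails in every dimension $m\ne3$ with $2^{r-1}<m\le 2^r$, relative to any set of divisorial valuations with the finite support property. His proof rests on a theorem of Auel and Suresh proved with unramified cohomology. We give a short elementary proof in which one diagonal form handles all these dimensions. It also reproves the theorem of Auel and Suresh, and it shows that the principle fails in all these dimensions relative to the set of all discrete valuations.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $\ne 2$, and $K/k$ is a finitely generated extension of transcendence degree $r\ge2$. We fix an integer $m$ with
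$$2^{r-1}<m\le 2^r,\qquad m\neq 3 .$$

A *discrete valuation* $v$ on $K$ is a valuation with value group $\mathbb Z$, and $K_v$ is the completion. A set $V$ of discrete valuations has the *finite support property* if, for each $a\in K^\times$, only finitely many $v\in V$ have $v(a)\ne0$. A quadratic form *violates the Hasse principle for isotropy with respect to $V$* if it is anisotropic over $K$ but isotropic over $K_v$ for all $v\in V$. We write $\langle a_1,\dots,a_n\rangle$ for the form $\sum a_jY_j^2$.

### Previous results

**Theorem** (Cassady [C, Theorem 3.4]). *Suppose that $k$ is not the algebraic closure of a finite field. Let $V$ be a non-empty set of divisorial discrete valuations on $K$ with the finite support property. Then some $m$-dimensional quadratic form over $K$ violates the Hasse principle for isotropy with respect to $V$.*

The proof in [C], the only earlier one I know, has three parts.

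1. The case $m=2^r$ is the main theorem of Auel and Suresh [AS], which holds for the set of all discrete valuations. They reduce to rational function fields by a trick of Bogomolov and Springer's odd degree theorem. They then construct a nonzero unramified cohomology class on a generalized Kummer variety. Their argument invokes rigidity, purity and the Milnor conjecture. For $r=2$ there were earlier examples by Kim–Roush, Bevelacqua, Jaworski and Auel–Parimala–Suresh; see the introduction of [AS].
2. The cases $2^{r-1}+2\le m<2^r$ are deduced from the first by an induction on the dimension. This step uses the finite support property and weak approximation.
3. The case $m=2^{r-1}+1$ needs a separate construction, which works for all discrete valuations. It uses the Auel–Suresh form, a Cassels–Pfister representation theorem and iterated residue computations.

### What is new

We give a direct proof of the following statement.

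**Main Theorem.**

**(A)** *If $k$ is not the algebraic closure of a finite field, then some $m$-dimensional quadratic form over $K$ violates the Hasse principle for isotropy with respect to the set of all discrete valuations on $K$.*

**(B)** *For every $k$, including $\overline{\mathbb F}_p$, and every set $V$ of discrete valuations on $K$ with the finite support property, some $m$-dimensional quadratic form over $K$ violates the Hasse principle for isotropy with respect to $V$.*

Either part alone implies Cassady's theorem. Part (A) also contains the theorem of Auel and Suresh. To my knowledge, (A) is new for $2^{r-1}+2\le m<2^r$. Part (B) appears to be new in this generality for $k=\overline{\mathbb F}_p$ and $r\ge3$, where [C, Theorem 2.3] treats one particular set $V$ on a rational function field. We do not settle the question, left open in [AS], whether (A) holds over $\overline{\mathbb F}_p$ for all $r$.

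The proof works over $K$ itself and treats all $m$ at once. It uses no result of [AS] or [C], no cohomology, no algebraic geometry and no theorem about Pfister forms.

The idea is to start with a form
$$\langle 1,x_1,\dots,x_r,\ x_1x_2,\ \dots\rangle$$
whose coefficients are monomials, and to replace $x_1x_2$ by $(s^2-x_1)(s^2-x_2)$. At a valuation where $s$ is small, the new coefficient looks like $x_1x_2$, and this keeps the form anisotropic. At a discrete valuation where $s$ is large, the new coefficient is a local square, and the form is locally isotropic.

Some ideas come from earlier work. Auel and Suresh also alter one coefficient of a Pfister form, and they detect anisotropy with a valuation that is nontrivial on the constants. Cassady treats valuations at which all coefficients are units as we do. Gupta [G] obtained four-dimensional counterexamples over $\mathbb C(\!(t)\!)(X)$, for any set with the finite support property, by using a valuation outside that set, as we do in (B).

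### Tools

We use only the following classical facts. A *real valuation* is a valuation, possibly trivial, with values in $\mathbb R$.

* **Extension of valuations** [EP, §2.2, §§3.1–3.2]. Let $w$ be a real valuation on a field $F$. For any $\theta\in\mathbb R$, the rule $w(\sum c_jt^j)=\min_j\,(w(c_j)+j\theta)$ extends $w$ to $F(t)$. Also, $w$ extends to a real valuation on any algebraic extension of $F$. For a finite extension, the old value group has finite index in the new one.
* **Hensel's lemma** [EP, §1.3]. In a complete discretely valued field of residue characteristic $\ne2$, every $a$ with $v(a-1)>0$ is a square. A diagonal form with unit coefficients is isotropic if its reduction is isotropic.
* **The Tsen–Lang theorem** [L]. Over a field of transcendence degree at most $n$ over $k$, every quadratic form in more than $2^n$ variables is isotropic.
* **Weak approximation** [EP, §2.4], needed only for (B). Given finitely many pairwise inequivalent nontrivial real valuations $v_i$ on a field $F$, elements $a_i\in F$ and a number $C$, there is $s\in F$ with $v_i(s-a_i)>C$ for all $i$.

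## 2. The proof

### An auxiliary valuation

**Lemma 1.** *There are a real valuation $w$ on $K$, with value group $\Gamma$, and elements $x_1,\dots,x_r\in K^\times$ whose values are linearly independent in the $\mathbb F_2$-vector space $\Gamma/2\Gamma$. If $k$ is not the algebraic closure of a finite field, then $w$ can be chosen nontrivial on $k$.*

*Proof.* We first define $w$ on $k$. If $k=\overline{\mathbb F}_p$, take the trivial valuation. Otherwise, let $T$ be a transcendence basis of $k$ over its prime field. Then $k$ is algebraic over the fraction field of $\mathbb Z[T]$ or $\mathbb F_p[T]$, and this ring is a unique factorization domain that is not a field. Take the valuation attached to a prime element and extend it to $k$. Since $k$ is algebraically closed, the value group is $\mathbb Q$. Thus $\Delta=w(k^\times)$ is $0$ in the first case and $\mathbb Q$ in the second.

Choose a transcendence basis $t_1,\dots,t_r$ of $K/k$, and real numbers $\theta_i$ such that $1,\theta_1,\dots,\theta_r$ are linearly independent over $\mathbb Q$. Extend $w$ to $k(t_1,\dots,t_r)$ with $w(t_i)=\theta_i$. The value group is then $\Delta\oplus\mathbb Z\theta_1\oplus\dots\oplus\mathbb Z\theta_r$. Extend $w$ further to the finite extension $K$.

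The group $\Gamma/\Delta$ contains $\mathbb Z^r$ with finite index. It is torsion-free, since it lies in the $\mathbb Q$-vector space $\mathbb R/\Delta$. Hence it is free of rank $r$. Choose $x_1,\dots,x_r$ whose values form a basis of $\Gamma/\Delta$. These values are independent modulo $2\Gamma+\Delta$, hence modulo $2\Gamma$. $\square$

### The form

Fix $w$ and $x_1,\dots,x_r$ as in Lemma 1. We have $r+2\le m\le 2^r$. Indeed, $m=4$ if $r=2$, and $m\geq 2^{r-1}+1\ge r+2$ if $r\ge3$. So we can choose $m$ of the $2^r$ squarefree monomials in $x_1,\dots,x_r$, including the $r+2$ monomials
$$1,\ x_1,\ \dots,\ x_r,\ x_1x_2 .$$
Call the other chosen monomials $b_1,\dots,b_{m-r-2}$. For $s\in K$, define the $m$-dimensional form
$$\boxed{\,q_s=\langle\, 1,\ x_1,\dots,x_r,\ d,\ b_1,\dots,b_{m-r-2}\,\rangle,\qquad d=(s^2-x_1)(s^2-x_2).\,}$$

**Lemma 2.** *The form $q_s$ is anisotropic over $K$, and in particular nondegenerate, if*
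$$w(s^2)>\max\{w(x_1),w(x_2)\}.\tag{$*$}$$

*Proof.* By $(*)$ we have $w(d)=w(x_1x_2)$. So the coefficients $a_1,\dots,a_m$ of $q_s$ have the same values as $m$ distinct squarefree monomials. These values are pairwise distinct modulo $2\Gamma$. Hence, for a nonzero vector $(y_j)\in K^m$, the nonzero terms of $\sum a_jy_j^2$ have pairwise distinct values, and the sum is not zero. $\square$

Every discrete valuation $v$ on $K$ is trivial on $k$, because $v(k^\times)$ is a divisible subgroup of $\mathbb Z$. So its residue field $\kappa_v$ contains $k$ and has characteristic $\neq2$.

Moreover, $\kappa_v$ has transcendence degree at most $r-1$ over $k$. Otherwise, lifts of $r$ algebraically independent residues would generate over $k$ a subfield on which $v$ is trivial and over which $K$ is finite. Then $v$ would be trivial on $K$.

**Lemma 3.** *Let $s\in K$ and let $v$ be a discrete valuation on $K$. Then $q_s$ is isotropic over $K_v$ in each of the following cases:*

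* (a) *$v(x_i-1)>0$ for some $i$;*
* (b) *$v(s^2)<\min\{v(x_1),v(x_2)\}$;*
* (c) *$v(x_1)=\dots=v(x_r)=0$.*

*Proof.* The form $q_s$ has $1$ as a coefficient, and $-1$ is a square in $k$. So $q_s$ is isotropic over $K_v$ as soon as one of $x_1,\dots,x_r,d$ is a square in $K_v$.

(a) Here $x_i$ is a square by Hensel's lemma.

(b) Here $d=s^4(1-x_1/s^2)(1-x_2/s^2)$ is a square by Hensel's lemma.

(c) By (b) we may assume $v(s)\ge0$, so that $v(s^2-x_j)\ge0$ for $j=1,2$. If $v(s^2-x_j)>0$ for one of these $j$, then $s^2/x_j$ is a nonzero square by Hensel's lemma, and so $x_j$ is a square.

Otherwise all coefficients of $q_s$ are units. Since $m>2^{r-1}$, the reduction of $q_s$ is isotropic over $\kappa_v$ by the Tsen–Lang theorem. So $q_s$ is isotropic over $K_v$ by Hensel's lemma. $\square$

It remains to choose $s$.

### Proof of (A)

Put
$$s=\lambda\prod_{i=1}^r\frac{(x_i-1)^2}{x_i},\qquad \lambda\in k^\times .$$
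Since $w$ is nontrivial on $k$, we can take $w(\lambda)$ so large that $(*)$ holds. Then $q_s$ is anisotropic over $K$ by Lemma 2.

Let $v$ be any discrete valuation on $K$, and suppose that neither (a) nor (c) of Lemma 3 holds. Since (a) fails, $v(x_i-1)=\min\{v(x_i),0\}$ for every $i$. So the $i$-th factor of the product has value $-|v(x_i)|$, and
$$v(s)=-\sum_{i=1}^r|v(x_i)| .$$
This is negative since (c) fails. Therefore $v(s^2)<v(s)\le v(x_j)$ for $j=1,2$, which is (b). Thus Lemma 3 applies to every $v$, and $q_s$ is isotropic over every $K_v$. $\blacksquare$

This completes the proof of Cassady's theorem, and of the theorem of Auel and Suresh.

### Proof of (B)

The set $S=\{v\in V: v(x_i)\ne0\text{ for some }i\}$ is finite by the finite support property. The valuation $w$ is nontrivial and is not equivalent to any discrete valuation, because $\Gamma/2\Gamma$ has at least four elements.

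By weak approximation, choose $s$ close to $0$ at $w$, and close to a large negative power of a uniformizer at each $v\in S$. Then $(*)$ holds, so $q_s$ is anisotropic over $K$. Case (b) of Lemma 3 holds for $v\in S$, and case (c) holds for $v\in V\setminus S$. So $q_s$ is isotropic over $K_v$ for all $v\in V$. $\blacksquare$

## 3. An example

Let $K=\mathbb C(x,y,z)$. In Lemma 1, use the prime $3$, the transcendence basis $x,y,z$, and numbers $0<\theta_i<1/4$. We may take $(x_1,x_2,x_3)=(x,y,z)$. The element
$$s=\frac{3\,(x-1)^2(y-1)^2(z-1)^2}{xyz}$$
has $w(s)=1-\theta_1-\theta_2-\theta_3>1/4$, so $(*)$ holds. Hence
$$\langle\,1,\ x,\ y,\ z,\ (s^2-x)(s^2-y)\,\rangle$$
is anisotropic over $\mathbb C(x,y,z)$ and isotropic over the completion at every discrete valuation. Appending one, two or three of the coefficients $xz,\ yz,\ xyz$ gives such forms in dimensions $6$, $7$ and $8$.

## References

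[AS] A. Auel and V. Suresh, *Failure of the local-global principle for isotropy of quadratic forms over function fields*, Algebra Number Theory **18** (2024), no. 8, doi:10.2140/ant.2024.18.1497; arXiv:1709.03707.

[C] C. Cassady, *Hasse principles for quadratic forms over function fields*, arXiv:2204.06368.

[EP] A. J. Engler and A. Prestel, *Valued Fields*, Springer Monographs in Mathematics, Springer, Berlin, 2005.

[G] P. Gupta, *Four-dimensional quadratic forms over $\mathbb C(\!(t)\!)(X)$*, arXiv:2101.01903.

[L] S. Lang, *On quasi algebraic closure*, Ann. of Math. (2) **55** (1952), 373–390.
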